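# A short proof of the Szegő-type formula for periodic Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pfirsch and Sobolev found the two-term asymptotics of $\operatorname{tr}h(\chi P\chi)$, where $P$ is a Fermi projection of a periodic Schrödinger operator on the line and $\chi$ is the indicator of a long interval. We give a short proof that uses no earlier Szegő-type theorem and no pseudodifferential estimates. The logarithmic term comes from a strong limit and one explicit spectral measure. The eigenvalues near $0$ and $1$ are controlled by rational approximation. The proof also removes the smoothness assumption on the potential.

## 1. Introduction

Let $V\in L^2_{\rm loc}(\mathbb R)$ be real and $2\pi$-periodic. Let $H=-d^2/dx^2+V$ act in $L^2(\mathbb R)$, and let $N$ be its integrated density of states. Fix $\mu\in\mathbb R$. For $\alpha\ge2$ put
$$P=1_{(-\infty,\mu)}(H),\qquad \chi=1_{(-\alpha,\alpha)},\qquad B=\chi P\chi .$$

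**Theorem.** *Let $h:[0,1]\to\mathbb C$ be Riemann integrable (for example, piecewise continuous) and Hölder continuous at $0$ and $1$, with $h(0)=0$. Then $h(B)$ is of trace class, and the following hold as $\alpha\to\infty$.*

*(a) If $\mu$ lies in the interior $\sigma(H)^\circ$ of the spectrum, then*
$$\operatorname{tr}h(B)=2\alpha\,h(1)N(\mu)+\frac{\log\alpha}{\pi^2}\int_0^1\frac{h(t)-t\,h(1)}{t(1-t)}\,dt+o(\log\alpha).$$

*(b) If $\mu\notin\sigma(H)^\circ$, then $\operatorname{tr}h(B)=2\alpha\,h(1)N(\mu)+O(1)$.*

### Previous results

For $V=0$, formula (a) goes back to Landau and Widom [8] and Widom [16]. Non-smooth $h$, such as the entropy functions, were treated in [9]. See [4, 7] for sharp eigenvalue bounds in this case.

Pfirsch and Sobolev [13, Theorem 3.2] proved the Theorem for $V\in C^\infty$ and piecewise continuous $h$. They noted that $V\in L^2_{\rm loc}$ suffices if $h$ is differentiable at $0$ and $1$. To my knowledge, theirs is the only proof in the periodic case. Later results of this type concern compactly supported potentials [11], matrix-valued symbols [2] and semiclassical potential wells [10].

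The proof in [13] starts by continuing Bloch functions through touching bands and expanding the kernel of $P$. It then has four main parts:

1. Trace-norm estimates for products $1_IP1_JP1_K$ in several configurations of intervals, and a trace-norm averaging lemma for almost periodic factors.
2. A reduction of the case $h=(t(1-t))^n$ to an asymptotic trace formula quoted from [8].
3. A separate symmetry argument for $h=t(t(1-t))^n$.
4. Schatten quasi-norm bounds, deduced from the pseudodifferential estimates of [15]. This is where $V$ must be smooth.

### What is new

We replace these four parts by two short arguments. Both start from the standard identity
$$B(1-B)=X^*X,\qquad X=(1-\chi)P\chi. \tag{1}$$

* **Section 3 replaces parts 1–3 and the appeal to [8].** By (1), $\operatorname{tr}B^{n+1}(1-B)$ is an integral of the numbers $\langle p_x,B^np_x\rangle$, where $p_x=\chi P(\cdot,x)$. To evaluate these we need only strong convergence on a single vector, and the limiting spectral measure is Lebesgue measure on $[0,1]$. No operator is approximated in trace norm, and all polynomials are treated at once.
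* **Section 4 replaces part 4 and the appeal to [15].** The commutator of $\chi$ with a resolvent of $H$ has rank at most $4$. So a rational approximation of the step function gives a low-rank approximation of $X$.

Neither argument needs smoothness of $V$. The Theorem therefore covers, for example, the von Neumann entropy for step potentials, which [13] does not. The case $V=0$ is proved along with the rest. Beyond basic analysis, we quote only the Floquet decomposition, Rellich's theorem and two tabulated integrals.

### Credits

The expansion (6) is from [13, §4] and is reproved here. The final cut-off near $0$ and $1$ follows [9, 13]. Slowly modulated Bloch waves are a standard tool of homogenization theory. Diagonalizing a dilation-invariant model by the Mellin transform is classical in this subject [8], and a Hardy-projection model is also used in [10]. The rational function in Section 4 is a variant of Newman's [12]. Rational approximation has been used to bound singular values for matrices with displacement structure [1], for spectral projections of banded matrices [6], and for the case $V=0$ [4].

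**Conventions.** Constants never depend on $\alpha$. Inner products are linear in the second argument, and $\hat u$ is the unitary Fourier transform of $u$.

## 2. Bloch waves

Let $H_k=(-i\,d/dx+k)^2+V$ act in $\mathfrak h=L^2(\mathbb R/2\pi\mathbb Z,\,dx/2\pi)$, with domain the periodic Sobolev space $W^{2,2}$. For real $k$ it is self-adjoint and bounded below, it has compact resolvent, and
$$H_{k+1}=e^{-ix}H_ke^{ix}. \tag{2}$$
We use two textbook facts.

*Floquet decomposition* [14, §XIII.16]. For any interval $K=[\kappa,\kappa+1)$, the formula
$$(UF)(x)=(2\pi)^{-1/2}\int_Ke^{ikx}F(k,x)\,dk$$
defines a unitary map $U:L^2(K;\mathfrak h)\to L^2(\mathbb R)$, and $U^*HU=\int_K^\oplus H_k\,dk$.

*Rellich's theorem* [5, Theorem VII.3.9]. There are real-analytic functions $\lambda_j:\mathbb R\to\mathbb R$ and $e_j:\mathbb R\to\mathfrak h$ such that, for each $k$, the $e_j(k)$ form an orthonormal basis and $H_ke_j(k)=\lambda_j(k)e_j(k)$. The $\lambda_j$ need not be in increasing order.

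Since $e_j(k)=(\lambda_j(k)+i)(H_k+i)^{-1}e_j(k)$, the map $e_j$ is also analytic with values in $W^{2,2}$. Hence $e_j(k,x)$ and its $k$-derivatives are continuous and bounded on $\overline K\times\mathbb R$.

The Bloch wave $\phi_j(k,x)=e^{ikx}e_j(k,x)$ is a bounded solution of
$$-\phi''+V\phi=\lambda\phi \tag{3}$$
with $\lambda=\lambda_j(k)$. Waves with different $k\in K$ have different multipliers under translation by $2\pi$, and waves with the same $k$ are orthogonal on a period. So all these waves are linearly independent. Since (3) has second order, *for each $\lambda$ at most two pairs $(j,k)$ with $k\in K$ satisfy $\lambda_j(k)=\lambda$.*

This has three consequences.

* $H$ has no eigenvalues.
* Only finitely many $\lambda_j$ go below a given level on $K$, because finitely many start below it and at most two meet it. So $\sigma(H)=\bigcup_j\lambda_j(\overline K)$ is a locally finite union of compact intervals.
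* We can, and do, fix $K$ so that no $\lambda_j$ equals $\mu$ at an endpoint of $K$.

For an interval $\Delta$ that is bounded above, $1_\Delta(H)$ has the bounded continuous kernel
$$1_\Delta(H)(y,x)=\frac1{2\pi}\sum_j\int_{\{k\in K:\ \lambda_j(k)\in\Delta\}}\phi_j(k,y)\overline{\phi_j(k,x)}\,dk. \tag{4}$$
In particular $P(x,x)$ is periodic. Its mean is $\frac1{2\pi}\int_K\#\{j:\lambda_j(k)<\mu\}\,dk$, which is $N(\mu)$ by definition. As $0\le B\le1$, the operator $B$ is of trace class and
$$\operatorname{tr}B=\int_{-\alpha}^{\alpha}P(x,x)\,dx=2\alpha N(\mu)+O(1). \tag{5}$$

**Lemma 1.** *Let $\mu\in\sigma(H)^\circ$. Exactly two pairs $(j,k)$ with $k\in K$ satisfy $\lambda_j(k)=\mu$. They can be labelled $(j_\pm,k_\pm)$ so that $\pm\lambda_{j_\pm}'(k_\pm)>0$. With $\phi_\pm=\phi_{j_\pm}(k_\pm,\cdot)$ we have, uniformly in $x\ne y$,*
$$P(y,x)=\frac{\phi_+(y)\overline{\phi_+(x)}-\phi_-(y)\overline{\phi_-(x)}}{2\pi i\,(y-x)}+O(|y-x|^{-2}). \tag{6}$$

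*Proof.* By (2), the number of $\lambda_j$ below $\mu$ is the same at both ends of $K$. So their graphs cross the level $\mu$ upwards as often as downwards.

There is at least one pair, since $\mu\in\sigma(H)$. If there were only one, its graph would touch the level without crossing it, and the other graphs would stay a positive distance away. Then $\mu$ would be a boundary point of $\sigma(H)$. So there are two pairs, and hence all solutions of (3) with $\lambda=\mu$ are bounded.

Suppose $\lambda_j'(k)=0$ for one of the pairs. Differentiating (3) in $k$ shows that $\partial_k\phi_j=ix\phi_j+e^{ikx}\partial_ke_j$ solves (3) with $\lambda=\mu$. This function is unbounded, a contradiction. So both slopes are nonzero, and the crossing count shows that their signs are opposite.

By (4), $2\pi P(y,x)$ is a finite sum of integrals $\int_a^be^{ikz}G(k)\,dk$, where $z=y-x$ and $G(k)=e_j(k,y)\overline{e_j(k,x)}$. Two integrations by parts give
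$$\int_a^be^{ikz}G(k)\,dk=\frac1{iz}\Big[\phi_j(k,y)\overline{\phi_j(k,x)}\Big]_{k=a}^{k=b}+O(z^{-2}).$$
The terms from the two ends of $K$ cancel, because $\sum_{\lambda_j(k)<\mu}\phi_j(k,y)\overline{\phi_j(k,x)}$ is $1$-periodic in $k$ by (2). The remaining terms come from the upper limit $k_+$ and the lower limit $k_-$. ∎

We allow $k_+=k_-$, which happens where two bands touch.

## 3. The logarithmic term

In this section $\mu\in\sigma(H)^\circ$. We look at the endpoint $-\alpha$ on a scale $r$ with $1\ll r\ll\alpha$. For $u\in L^2(\mathbb R)$ put
$$u_r(y)=r^{-1/2}\,u\Big(\frac{y+\alpha}{r}\Big),\qquad J_\pm u=\phi_\pm u_r .$$
The operators $J_\pm$ are bounded uniformly in $\alpha$ and $r$. Let $\theta=1_{(0,\infty)}$, let $\Pi_\pm$ be the Fourier multiplier with symbol $1_{\{\pm\xi<0\}}$, and put $T_\pm=\theta\,\Pi_\pm\theta$.

**Lemma 2.** *Fix $u,v\in L^2(\mathbb R)$ and signs $a,b\in\{+,-\}$. As $\min(r,\alpha/r)\to\infty$,*
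$$\langle J_au,J_bv\rangle\to\delta_{ab}\langle u,v\rangle,\qquad \|PJ_au-J_a\Pi_au\|\to0,\qquad \|\chi J_au-J_a\theta u\|\to0 .$$
*Consequently $\|B^nJ_au-J_aT_a^nu\|\to0$ for each $n\ge0$.*

*Proof.* The third limit holds because $\chi J_au=J_a(1_{(0,2\alpha/r)}u)$.

For the first two, we may assume by density that $\hat u$ and $\hat v$ have compact support. Then $\widehat{u_r}$ is supported in $|\xi|\le C/r$. Since $k_a$ is interior to $K$, Fourier inversion gives, for large $r$,
$$J_au=UF_u,\qquad F_u(k)=\widehat{u_r}(k-k_a)\,e_{j_a}(k_a).$$
The first relation now holds with equality for large $r$. For $a=b$ this is Plancherel's theorem. For $a\ne b$, either $k_+\ne k_-$ and the supports in $k$ are disjoint, or $k_+=k_-$ and the two eigenvectors are orthogonal.

Next put $\tilde F_u(k)=\widehat{u_r}(k-k_a)\,e_{j_a}(k)$, so that $\|F_u-\tilde F_u\|=O(1/r)$. The operator $U^*PU$ multiplies $\tilde F_u$ by the indicator of $\{\lambda_{j_a}(k)<\mu\}$. Near $k_a$ this set is $\{a(k-k_a)<0\}$, by Lemma 1. Thus $U^*PU\tilde F_u=\tilde F_{\Pi_au}$ for large $r$, which gives the second limit.

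For the last claim, apply the second and third limits to one factor of $B^n=(\chi P\chi)^n$ at a time. ∎

**Lemma 3.** *Let $w(y)=1/(1+y)$ for $y>0$ and $w(y)=0$ otherwise. Then $\langle w,T_\pm^nw\rangle=1/(n+1)$ for all $n\ge0$.*

*Proof.* On $L^2(0,\infty)$ we have
$$T_\pm u(y)=\frac{u(y)}2\pm\frac1{2\pi i}\,\mathrm{p.v.}\!\int_0^\infty\frac{u(x)}{y-x}\,dx .$$
The unitary map $u\mapsto e^{z/2}u(e^z)$ onto $L^2(\mathbb R)$ turns the integral into convolution with $1/(2\sinh(z/2))$. It turns $w$ into $1/(2\cosh(z/2))$. By [3, 3.981],
$$\mathrm{p.v.}\!\int_{\mathbb R}\frac{e^{-i\xi z}\,dz}{2\sinh(z/2)}=-i\pi\tanh\pi\xi,\qquad \int_{\mathbb R}\frac{e^{-i\xi z}\,dz}{2\cosh(z/2)}=\frac{\pi}{\cosh\pi\xi}.$$
So after a Fourier transform, $T_\pm$ is multiplication by $t(\xi)=\frac12(1\mp\tanh\pi\xi)$, and
$$\langle w,T_\pm^nw\rangle=\int_{\mathbb R}t(\xi)^n\,\frac{\pi\,d\xi}{2\cosh^2\pi\xi}=\int_0^1t^n\,dt. \qquad ∎$$

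**Proposition 4.** *If $\mu\in\sigma(H)^\circ$, then for each $n\ge0$*
$$\operatorname{tr}B^{n+1}(1-B)=\frac{\log\alpha}{\pi^2(n+1)}+o(\log\alpha).$$

*Proof.* Put $p_x(y)=\chi(y)P(y,x)$, so that $(Xf)(x)=\langle p_x,f\rangle$ for $|x|>\alpha$. Let $(f_i)$ be an orthonormal eigenbasis of $B$, with eigenvalues $t_i$. By (1),
$$\operatorname{tr}B^{n+1}(1-B)=\sum_it_i^n\|Xf_i\|^2=\int_{|x|>\alpha}\langle p_x,B^np_x\rangle\,dx .$$
It suffices to show that the half-line $x<-\alpha$ contributes half of the claimed amount. The other half-line is the same problem for the potential $V(-x)$.

Write $x=-\alpha-r$ with $r>0$. By (4) and (6), $|P(y,x)|\le C/(1+|y-x|)$. Hence
$$0\le\langle p_x,B^np_x\rangle\le\|p_x\|^2\le C\min(1,\ 1/r,\ \alpha/r^2). \tag{7}$$
So the ranges $r<1$ and $r>\alpha$ contribute $O(1)$.

For $y>-\alpha$ we have $1/(y-x)=r^{-1/2}w_r(y)$. Therefore (6) gives
$$2\pi i\sqrt r\;p_x=\overline{\phi_+(x)}\,\chi J_+w-\overline{\phi_-(x)}\,\chi J_-w+O(1/r)$$
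in the norm of $L^2$. Since the $\phi_\pm$ are bounded and $\theta w=w$, Lemmas 2 and 3 yield
$$r\,\langle p_x,B^np_x\rangle=\frac{|\phi_+(x)|^2+|\phi_-(x)|^2}{4\pi^2(n+1)}+\eta(\alpha,r), \tag{8}$$
where $\eta\to0$ as $\min(r,\alpha/r)\to\infty$. By (7), $\eta$ is bounded.

Integrate (8) against $dr/r$ over $(1,\alpha)$. By dominated convergence,
$$\int_1^\alpha\eta(\alpha,r)\,\frac{dr}r=\log\alpha\int_0^1\eta(\alpha,\alpha^s)\,ds=o(\log\alpha).$$
The functions $|\phi_\pm|^2-1$ are periodic with mean zero, so they have bounded primitives. Integration by parts then gives
$$\int_1^\alpha|\phi_\pm(-\alpha-r)|^2\,\frac{dr}r=\log\alpha+O(1).$$
Thus the half-line contributes $\dfrac{\log\alpha}{2\pi^2(n+1)}+o(\log\alpha)$. ∎

## 4. Eigenvalues near 0 and 1

Put $L=\lceil\log_2\alpha\rceil$ if $\mu\in\sigma(H)^\circ$, and $L=1$ otherwise.

**Proposition 5.** *For every $q>0$ we have $\operatorname{tr}\,(B(1-B))^q\le C_qL$.*

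*Proof.* If $\mu$ is a boundary point of $\sigma(H)$, move it into an adjacent interval of $\mathbb R\setminus\sigma(H)$. This does not change $P$, because $H$ has no eigenvalues. Choose $c>0$ with $H-\mu\ge-c$, and put
$$R=(H-\mu+2c)^{-1},\qquad A=(H-\mu)R=1-2cR .$$
Then $\|A\|\le1$ and $P=1_{(-\infty,0)}(A)$.

*Step 1: energies near $\mu$.* Let $E_\varepsilon=1_{[-\varepsilon,\varepsilon]}(A)$. We claim that
$$\|E_\varepsilon\chi\|^2\le C\,2^L\varepsilon\qquad\text{for all }\varepsilon>0. \tag{9}$$
The left side is at most $1$, so we may take $\varepsilon$ small. If $\mu\notin\sigma(H)$, then $E_\varepsilon=0$. If $\mu\in\sigma(H)^\circ$, then $E_\varepsilon=1_\Delta(H)$ for an interval $\Delta\ni\mu$ of length $O(\varepsilon)$. Its kernel (4) is $O(\varepsilon)$, because the slopes in Lemma 1 are nonzero. So $\|E_\varepsilon\chi\|^2\le\operatorname{tr}\chi E_\varepsilon\chi\le C\alpha\varepsilon$, which proves (9).

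*Step 2: rational approximation.* For an integer $m\ge1$ put $\ell=L+2m$ and
$$Q(t)=\prod_{j=0}^{\ell-1}(t+2^{-j})^{2m},\qquad f(t)=\frac{Q(-t)}{Q(t)+Q(-t)} .$$
On $\mathbb R$ the denominator is positive, $0\le f\le1$, and $f(t)+f(-t)=1$.

Let $2^{-\ell}\le t\le1$. All the ratios $|2^{-j}-t|/(2^{-j}+t)$ are at most $1$, and one with $2^{-j-1}\le t\le2^{-j}$ is at most $1/3$. So $f(t)\le Q(-t)/Q(t)\le9^{-m}$. It follows that $|f-1_{(-\infty,0)}|\le9^{-m}$ for $2^{-\ell}\le|t|\le1$. By (9),
$$\|X-(1-\chi)f(A)\chi\|\le\|(P-f(A))\chi\|\le9^{-m}+\|E_{2^{-\ell}}\chi\|\le C\,2^{-m}, \tag{10}$$
with $C$ independent of $m$.

*Step 3: rank.* For a bounded operator $S$ let $\rho(S)=\operatorname{rank}(\chi S-S\chi)$. By the usual commutator rules, $\rho(S+S')$ and $\rho(SS')$ are at most $\rho(S)+\rho(S')$, and $\rho(S^{-1})=\rho(S)$ for invertible $S$.

If $u$ vanishes on $(-\alpha,\alpha)$, then $Ru$ solves (3) there with $\lambda=\mu-2c$. So $\chi R(1-\chi)$ and its adjoint have rank at most $2$. Their difference is $\chi R-R\chi$, and hence $\rho(A)\le4$. Since $Q$ is a product of $2m\ell$ linear factors, $\rho(Q(\pm A))\le8m\ell$. Therefore
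$$\operatorname{rank}\,(1-\chi)f(A)\chi\le\rho(f(A))\le24\,m\ell\le72\,m^2L .$$

Together with (10), this shows that the singular values of $X$ satisfy $s_i(X)\le C2^{-m}$ for $i>72m^2L$. The same holds for $m=0$, as $\|X\|\le1$. By (1),
$$\operatorname{tr}\,(B(1-B))^q=\sum_is_i(X)^{2q}\le\sum_{m\ge0}72(2m+1)L\,(C2^{-m})^{2q}=C_qL. \qquad ∎$$

## 5. Proof of the Theorem

By (5), the Theorem holds for $h(t)=t$. Subtracting $h(1)t$, we may assume that $h(0)=h(1)=0$. Then
$$|h(t)|\le C\,(t(1-t))^{2q}\qquad\text{on }[0,1]$$
for some $q>0$. By Proposition 5, $h(B)$ is of trace class and $|\operatorname{tr}h(B)|\le CL$. This proves (b).

For (a), let $t_i$ be the eigenvalues of $B$, and consider the positive measures
$$\nu_\alpha=\frac{\pi^2}{\log\alpha}\sum_it_i(1-t_i)\,\delta_{t_i}.$$
Proposition 4 says that $\int g\,d\nu_\alpha\to\int_0^1g\,dt$ for every polynomial $g$. The same then holds for every Riemann integrable $g$, because its real and imaginary parts can be squeezed between polynomials with nearly equal integrals.

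Let $I_\varepsilon=\{t:\ t(1-t)\ge\varepsilon\}$. Take $g=h/(t(1-t))$ on $I_\varepsilon$ and $g=0$ elsewhere. This gives
$$\frac1{\log\alpha}\sum_{t_i\in I_\varepsilon}h(t_i)\longrightarrow\frac1{\pi^2}\int_{I_\varepsilon}\frac{h(t)}{t(1-t)}\,dt .$$
For the other eigenvalues, Proposition 5 gives
$$\sum_{t_i\notin I_\varepsilon}|h(t_i)|\le C\varepsilon^q\operatorname{tr}\,(B(1-B))^q\le C'\varepsilon^q\log\alpha ,$$
with $C'$ independent of $\varepsilon$. Letting $\alpha\to\infty$ and then $\varepsilon\to0$ proves (a). ∎

## References

1. B. Beckermann, A. Townsend, *On the singular values of matrices with displacement structure*, arXiv:1609.09494.
2. L. Bollmann, P. Müller, *The Widom–Sobolev formula for discontinuous matrix-valued symbols*, arXiv:2311.06036.
3. I. S. Gradshteyn, I. M. Ryzhik, *Table of Integrals, Series, and Products*, 7th ed., Academic Press, 2007.
4. S. Karnik, J. Romberg, M. A. Davenport, *Improved bounds for the eigenvalues of prolate spheroidal wave functions and discrete prolate spheroidal sequences*, Appl. Comput. Harmon. Anal. 55 (2021), 97–128.
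5. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
6. D. Kressner, A. Šušnjara, *Fast computation of spectral projectors of banded matrices*, arXiv:1608.01164.
7. A. Kulikov, M. Dam Larsen, *Sharp estimates for eigenvalues of localization operators with applications to area laws*, arXiv:2603.23832.
8. H. J. Landau, H. Widom, *Eigenvalue distribution of time and frequency limiting*, J. Math. Anal. Appl. 77 (1980), 469–481.
9. H. Leschke, A. V. Sobolev, W. Spitzer, *Scaling of Rényi entanglement entropies of the free Fermi-gas ground state: a rigorous proof*, Phys. Rev. Lett. 112 (2014), 160403.
10. P. Ma, D. Zheng, *Widom asymptotics for spatial compressions of Schrödinger spectral projections*, arXiv:2610.29076.
11. P. Müller, R. Schulte, *Stability of a Szegő-type asymptotics*, arXiv:2104.12765.
12. D. J. Newman, *Rational approximation to $|x|$*, Michigan Math. J. 11 (1964), 11–14.
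13. B. Pfirsch, A. V. Sobolev, *Formulas of Szegő type for the periodic Schrödinger operator*, Comm. Math. Phys. 358 (2018), 675–704. Numbering refers to the preprint arXiv:1612.01747.
14. M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators*, Academic Press, 1978.
15. A. V. Sobolev, *On the Schatten–von Neumann properties of some pseudo-differential operators*, J. Funct. Anal. 266 (2014), 5886–5911.
16. H. Widom, *On a class of integral operators with discontinuous symbol*, in: Toeplitz Centennial (Tel Aviv, 1981), Birkhäuser, 1982, 477–500.
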